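\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Global local energy solutions to the Navier--Stokes equations for arbitrary locally square integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every divergence-free field in $L^2_{\loc}(\R^3)$ is the initial value of a global suitable weak solution to the unforced Navier--Stokes equations that satisfies the local pressure expansion at almost every time. No decay or growth condition is imposed. The solution has finite energy outside a compact set of times of Hausdorff dimension zero. For smooth data it can be chosen without singular points. The solutions exchange energy with spatial infinity at the exceptional times, and we make no claim that they obey uniformly local or weighted energy bounds.
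\end{abstract}

\section{Introduction}

We study the Cauchy problem for the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0
\end{equation}
on $\R^3\times(0,\infty)$, and ask how large the initial velocity $u_0$ may be at infinity if a global weak solution is to exist.

Leray \cite{Leray} treated $u_0\in L^2$. Lemari\'e-Rieusset \cite{LR} obtained short time solutions for $u_0\in L^2_{\uloc}$, that is, when $\sup_x\|u_0\|_{L^2(B_1(x))}<\infty$. His solutions are global if these local norms tend to zero as $|x|\to\infty$; see also \cite{KS}. We work with the following notion of solution, taken from Bradshaw, Kukavica and Tsai \cite{BKT}, which makes sense for any $u_0\in L^2_{\loc}$. If $Q$ is a cube with center $x_Q$, then $Q^*$ and $Q^{**}$ are its dilates about $x_Q$ by the factors $4/3$ and $5/3$. We put $K_{ij}(y)=\partial_i\partial_j(4\pi|y|)^{-1}$.

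\begin{definition}[Local energy solutions]\label{def}
A pair $(u,p)$ is a local energy solution on $\R^3\times(0,\infty)$ with data $u_0$ if the following hold for every $T<\infty$.
\begin{enumerate}
\item $u\in L^\infty(0,T;L^2(B))\cap L^2(0,T;H^1(B))$ for every ball $B$.
\item $p\in L^{3/2}_{\loc}$, and \eqref{NS} holds in the sense of distributions.
\item $u(t)\to u_0$ in $L^2_{\loc}$ as $t\to0^+$.
\item $(u,p)$ is suitable \cite{CKN}: for $0\le\phi\in C_c^\infty(\R^3\times(0,T))$,
\[
2\iint|\nabla u|^2\phi\le\iint|u|^2(\partial_t\phi+\Delta\phi)+\iint(|u|^2+2p)\,u\cdot\nabla\phi .
\]
\item $t\mapsto\int u(t)\cdot w$ is continuous on $[0,T)$ for each compactly supported $w\in L^2$.
\item For every cube $Q$ there is $p_Q\in L^{3/2}(0,T)$ such that, on $Q^*\times(0,T)$,
\begin{align*}
p(x,t)-p_Q(t)={}&-\tfrac13|u(x,t)|^2+\mathrm{p.v.}\!\int_{Q^{**}}K_{ij}(x-y)\,u_iu_j(y,t)\,dy\\
&+\int_{\R^3\setminus Q^{**}}\bigl(K_{ij}(x-y)-K_{ij}(x_Q-y)\bigr)u_iu_j(y,t)\,dy .
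\end{align*}
\end{enumerate}
\end{definition}

Item 6 is the local pressure expansion. Since $p$ and $p_Q$ are only integrable functions, we understand it for almost every $t$, with the last integral absolutely convergent at those times. It rules out the parasitic solutions $u=\nabla h(x,t)$ with $h$ harmonic and $\nabla h$ varying in time.

Global solutions are known when the oscillation of $u_0$ decays \cite{KT}, under a large-scale Morrey condition \cite{BT}, and when $(1+|x|)^{-1}u_0\in L^2$ \cite{FL}. Building on \cite{BK}, the paper \cite{BKT} reached all data with
\begin{equation}\label{BKTcond}
\lim_{R\to\infty}\frac1{R^2}\int_{|x|<R}|u_0|^2\,dx=0 ,
\end{equation}
and proved a form of eventual regularity when $R^2$ is replaced by $R$. A Herz space version is in \cite{Ch}. Some linearly growing data are treated for short times in \cite{HS}, with a pressure that need not satisfy item 6. As far as we know, global existence in the sense of Definition~\ref{def} has been open for general bounded data, and even short time existence has been open for general data in $L^2_{\loc}$.

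Our main result is that no condition at infinity is needed. Below, $R_i$ denotes the Riesz transform.

\begin{theorem}[Global existence]\label{thm.main}
Let $u_0\in L^2_{\loc}(\R^3)$ be divergence-free. Then \eqref{NS} has a local energy solution $(u,p)$ on $\R^3\times(0,\infty)$ with data $u_0$. Moreover, there is a compact set $\Sigma\subset[0,\infty)$ of Hausdorff dimension zero such that, on every compact interval $I\subset[0,\infty)\setminus\Sigma$,
\[
u\in L^\infty(I;L^2(\R^3))\cap L^2(I;H^1(\R^3)),\qquad \nabla p=\nabla R_iR_j(u_iu_j).
\]
\end{theorem}

The same construction gives eventual regularity for all data, and regularity for all time when the data are locally regular.

\begin{theorem}[Regularity]\label{thm.reg}
Let $T>0$, and let $v^+$ be any global $H^1$ strong solution of \eqref{NS}, for instance $v^+=0$. The solution in Theorem~\ref{thm.main} can be chosen with the following properties.
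\begin{enumerate}
\item[(i)] $u=v^+$ for $t\ge T$.
\item[(ii)] If $u_0\in H^1_{\loc}$, then $\partial_tu,\nabla^2u,\nabla p\in L^2_{\loc}(\R^3\times[0,\infty))$, and $u$ has no singular points for $t>0$.
\item[(iii)] If $u_0\in C^\infty$, then $u$ and all its spatial derivatives are continuous on $\R^3\times[0,\infty)$.
\end{enumerate}
\end{theorem}

These theorems have limits that should be stated plainly. We obtain no bound on the energy near the times in $\Sigma$ that is uniform in space, and we do not claim that the last integral in item 6 converges absolutely in space-time. For $u_0=0$, Theorem~\ref{thm.reg} gives nonzero solutions, which must violate the weighted bounds of \cite{BKT}. The closest analogue is Tychonoff's solutions of the heat equation \cite{Ty}. In particular, we do not decide whether every $u_0\in L^2_{\uloc}$ has a global solution that stays bounded in $L^2_{\uloc}$, and we prove nothing about the regularity of solutions with bounded total energy. The theorems settle the existence problem in the class of Definition~\ref{def}. They also show that the pressure expansion does not prevent a solution from being steered from infinity.

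The proof does not rest on an a priori bound. We first remove the far field of $u_0$ by jumps in time, at instants $t_j\downarrow0$ and at distances tending to infinity. This gives a finite energy flow with impulsive forcing. We then eliminate each jump. A jump supported outside a cube of size $R$ can be produced, in a very short time $\tau$, by a force supported outside a cube of size $(1+\delta)R$. That force can in turn be replaced by finitely many jumps. Iterating sends the force to infinity and confines it to ever shorter time intervals.

The difficulty is that each step must barely change the solution near the origin. We move the fluid by a potential flow of speed about $1/\tau$, and such a flow cannot vanish on an open set. We therefore use flows of frequency about $\log(1/\tau)$. They are small near the origin, while the distortion they cause is only a small power of $1/\tau$. The resulting step size $\delta$ is an absolute constant, so the iteration does reach infinity.

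Several ideas come from control theory. The use of fast potential flows is Coron's return method \cite{Co}; see also \cite{FI,GH}. Generating forces through the quadratic term goes back to Agrachev and Sarychev \cite{AS}; see also \cite{Sh}. Lemma~\ref{lem.exact} is a whole-space variant of the local exact controllability of Fursikov and Imanuvilov \cite{FI}, which we prove in the manner of \cite{LeR,AEWZ}. Pushing sources to infinity is the scheme of Runge's theorem, known for the heat and Stokes equations \cite{EGP,Hi}. Concentrating an error on a small set of times follows \cite{BCV}. On the torus, Cheskidov and Hou \cite{CH} recently obtained solutions that are smooth for $t>0$ from arbitrary distributional data, by convex integration. Our source of flexibility is spatial infinity rather than high frequencies, and this is compatible with suitability.

Section~\ref{sec.forced} contains three lemmas on forced solutions. Section~\ref{sec.move} contains the main estimate, which moves a jump outward. In Section~\ref{sec.remove} we remove the force. Theorems~\ref{thm.main} and~\ref{thm.reg} are proved in Sections~\ref{sec.global} and~\ref{sec.reg}.

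\section{Forced solutions}\label{sec.forced}

\subsection{Notation and stability}

Let $B_r=\{|x|<r\}$, $Q_R=(-R,R)^3$ and $D_R=\R^3\setminus\overline{Q_R}$. The subscript $\sigma$ marks divergence-free fields, $\PP$ is the Leray projection, and $L^qH^k$ stands for $L^q(I;H^k(\R^3))$. For a compact interval $I$ define the spaces $X(I)$ and $Z(I)$ by
\[
\|u\|_{X(I)}=\|u\|_{L^\infty H^1}+\|u\|_{L^2H^2},\qquad
\|u\|_{Z(I)}=\|u\|_{X(I)}+\|\partial_tu\|_{L^2L^2}.
\]
Elements of $Z(I)$ are required to be divergence-free. They belong to $C(I;H^1)$. The Sobolev inequality gives
\begin{equation}\label{bilinear}
\bigl\||u|\,|\nabla v|\bigr\|_{L^2L^2}\le C|I|^{1/4}\|u\|_{X(I)}\|v\|_{X(I)} .
\end{equation}
We measure local differences by
\[
[u]_{r,I}=\|u\|_{L^2(I;H^2(B_r))}+\|\partial_tu\|_{L^2(I;L^2(B_r))}.
\]
If $u$ vanishes at an endpoint of $I$, then $\sup_I\|u\|_{H^1(B_r)}\le C_r[u]_{r,I}$.

Set $\NN(u)=\partial_tu-\Delta u+\PP(u\cdot\nabla u)$. We use three kinds of solution.
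\begin{itemize}
\item A \emph{strong solution} is a field $u\in Z(I)$ with $\NN(u)=0$.
\item A \emph{solution in $Q_R$} is a field $u\in Z(I)$ with $\curl\NN(u)=0$ in $Q_R\times I$. Equivalently, $\NN(u)=\PP f$ for some $f\in L^2L^2$ that vanishes on $Q_R$. Indeed, write $\NN(u)=\nabla q$ in $Q_R$, extend $q$ to $L^2H^1$, and take $f=\NN(u)-\nabla q$.
\item An \emph{impulsive solution with jumps in $D_R$} is a field that is a strong solution on each of the subintervals cut out by finitely many interior times $t_k$, and satisfies $u(t_k+)-u(t_k-)\in C^\infty_{c,\sigma}(D_R)$.
\end{itemize}

We use freely the classical theory of strong solutions and of suitable Leray--Hopf solutions, including weak-strong uniqueness \cite{LR,Tsai}. We also use spatial analyticity \cite{FT,LR}. If $v$ is a strong solution on $[a,b]$ and $a'>a$, then $v(t)\in H^\infty=\bigcap_kH^k$ for $t\ge a'$, and for some $r>0$
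\begin{equation}\label{analytic}
\sup_{a'\le t\le b}\int e^{r|k|}|\hat v(k,t)|\,dk<\infty .
\end{equation}

Write $\mathcal A_{\bar u}w=\partial_tw-\Delta w+\PP(\bar u\cdot\nabla w+w\cdot\nabla\bar u)$ for the linearization of $\NN$ at $\bar u$.

\begin{lemma}\label{lem.stab}
Let $\bar u\in X(I)$. There are $C,\kappa>0$ such that the following holds on every compact $J\subset I$. Let $w_0\in H^1_\sigma$ and $F\in L^2(J;L^2_\sigma)$. The equation $\mathcal A_{\bar u}w=F$ has a unique solution with initial value $w_0$, and
\begin{equation}\label{stab}
\|w\|_{Z(J)}\le C(\|w_0\|_{H^1}+\|F\|_{L^2L^2}).
\end{equation}
If $\mathcal E\colon Z(J)\to L^2(J;L^2_\sigma)$ is linear and $\|w_0\|_{H^1}+\|F\|_{L^2L^2}+\|\mathcal E\|\le\kappa$, then
$\mathcal A_{\bar u}w+\PP(w\cdot\nabla w)=F+\mathcal Ew$
also has a solution with initial value $w_0$ that satisfies \eqref{stab}.
\end{lemma}

\begin{proof}
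By \eqref{bilinear}, the linear problem is a small perturbation of the heat equation on intervals whose length depends only on $\|\bar u\|_{X(I)}$. This gives \eqref{stab}. The second statement follows from the first, \eqref{bilinear}, and the contraction principle.
\end{proof}

\subsection{Exact correction of small errors}

\begin{lemma}\label{lem.exact}
Let $v$ be a strong solution on $[a,b]$ and let $R,\e>0$. There is $\kappa>0$ with the following property. If $a\le s\le(a+b)/2$, $w_0\in H^1_\sigma$ and $\|w_0\|_{H^1}\le\kappa$, then there is a solution $u\in Z([s,b])$ in $Q_R$ such that
\[
u(s)=v(s)+w_0,\qquad u=v\ \text{ for $t$ near } b,\qquad \|u-v\|_{Z([s,b])}\le\e .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.stab} we may use no force until the midpoint. So we assume $s=(a+b)/2$, and \eqref{analytic} holds on $[s,b]$. Constants below depend on $v$ and $R$.

\emph{Step 1: observability.} Let $J=[t_0,t_0+\tau]\subset[s,b]$ with $\tau\le1$. Let $\varphi$ solve the adjoint problem
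\[
-\partial_t\varphi-\Delta\varphi-\PP\bigl(v\cdot\nabla\varphi+(\nabla\varphi)^Tv\bigr)=0,\qquad\varphi(t_0+\tau)=\varphi_1\in L^2_\sigma .
\]
Put $\psi(h)=e^{r(h)|D|}\varphi(t_0+\tau-h)$ with $r(h)=r\min\{1,2h/\tau\}$. By \eqref{analytic} and the triangle inequality for $|k|$,
\[
\tfrac12\tfrac{d}{dh}\|\psi\|_2^2+\|\nabla\psi\|_2^2\le(2r/\tau+C)\|\psi\|_2\|\nabla\psi\|_2 .
\]
(To justify this, first replace $|k|$ in the exponential by $\min\{|k|,N\}$.) Hence, for $t_0\le t\le t_0+\tau/2$,
\[
M:=\|e^{r|D|}\varphi(t)\|_2\le e^{C/\tau}\|\varphi_1\|_2 .
\]
The function $z\mapsto\varphi(\cdot+ze_1,t)\in L^2(Q_R)$ is holomorphic and bounded by $M$ in the strip $|\operatorname{Im}z|<r$. On the ray $[2R,\infty)$ it is bounded by $\|\varphi(t)\|_{L^2(D_R)}$. The two-constants theorem in the slit strip gives $\theta=\theta(R,r)\in(0,1)$ with
\[
\|\varphi(t)\|_2\le2\|\varphi(t)\|_{L^2(D_R)}^\theta M^{1-\theta}.
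\]
Choose $t\le t_0+\tau/2$ with $\|\varphi(t)\|_{L^2(D_R)}^2\le2\tau^{-1}\|\varphi\|^2_{L^2(D_R\times J)}$. Since $\|\varphi(t_0)\|_2\le C\|\varphi(t)\|_2$, Young's inequality gives, with $\beta=(1-\theta)/\theta$ and any $\eta\in(0,1)$,
\begin{equation}\label{obs}
\|\varphi(t_0)\|_2\le e^{C/\tau}\eta^{-\beta}\|\varphi\|_{L^2(D_R\times J)}+\eta\|\varphi_1\|_2 .
\end{equation}

\emph{Step 2: the linear problem.} If $\mathcal A_vw=\PP f$ and $w(t_0)=w_0$, then
\[
\langle w(t_0+\tau),\varphi_1\rangle=\langle w_0,\varphi(t_0)\rangle+\iint f\cdot\varphi .
\]
By \eqref{obs} and the Hahn--Banach theorem, there is $f$ vanishing on $Q_R$ with $\|f\|_{L^2L^2}\le e^{C/\tau}\eta^{-\beta}\|w_0\|_2$ and $\|w(t_0+\tau)\|_2\le\eta\|w_0\|_2$. We apply this on the first half of $J$, with $c\tau^{1/2}\eta$ in place of $\eta$. On the second half we use no force; there the linear flow maps $L^2$ to $H^1$ with norm at most $C\tau^{-1/2}$. We obtain $C_1$ and $f$ with
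\[
\|f\|_{L^2L^2}\le e^{C_1/\tau}\eta^{-\beta}\|w_0\|_{H^1},\qquad\|w(t_0+\tau)\|_{H^1}\le\eta\|w_0\|_{H^1}.
\]

\emph{Step 3: iteration.} Fix $\gamma\in(0,1/2]$ with $\gamma\beta\le1/8$. Let $\|w_0\|_{H^1}\le\kappa$ with $\kappa$ small, and take $\tau=8C_1/\log(1/\kappa)$ and $\eta=\kappa^\gamma$. Then $\|f\|_{L^2L^2}\le\kappa^{3/4}$. By Lemma~\ref{lem.stab}, the solution of $\NN(v+w)=\PP f$ with $w(t_0)=w_0$ has $\|w\|_{Z(J)}\le C\kappa^{3/4}$. It differs from the linear solution by at most $C\kappa^{3/2}$ in $Z(J)$. Therefore
\[
\|w(t_0+\tau)\|_{H^1}\le\kappa^{1+\gamma}+C\kappa^{3/2}\le\kappa^{1+\gamma/2}.
\]
Repeat this on consecutive intervals, with $\kappa_0=\kappa$ and $\kappa_{j+1}=\kappa_j^{1+\gamma/2}$. The total time is $O(1/\log(1/\kappa))$, which is less than $b-s$ for small $\kappa$. The $Z$ norms sum to $O(\kappa^{3/4})$, and $w\to0$ in $H^1$ at the limiting time. We extend $w$ by zero.
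\end{proof}

\subsection{Replacing a force by jumps}

A force supported in $D_R$ acts inside $Q_R$ through the pressure, whereas a divergence-free jump supported in $D_R$ does not. We reproduce this action by the Reynolds stress of a few concentrated eddies.

\begin{lemma}\label{lem.jumps}
Let $u$ be a solution in $Q_R$ on $I=[a,b]$ and let $\e>0$. There is an impulsive solution $\tilde u$ on $I$ with jumps in $D_R$ such that $\tilde u(a)=u(a)$ and
\[
\|\tilde u(b)-u(b)\|_{H^1}+[\tilde u-u]_{R,I}<\e .
\]
\end{lemma}

\begin{proof}
Let $\mathcal V=C^\infty_{c,\sigma}(D_R)$. Fix a ball $B\Subset D_R$ and $\chi\in C_c^\infty(D_R)$ equal to $1$ near $\overline B$. For a matrix-valued measure $T$ supported in $\overline B$, put
\[
\KK T=\curl\bigl[(1-\chi)\curl(-\Delta)^{-1}\dv T\bigr].
\]
For a fixed matrix $M$, the map $x\mapsto\KK(M\delta_x)$ is continuous from $\overline B$ to $L^2_\sigma$. In particular $\|\KK T\|_2\le C\|T\|_1$. If $T\in H^1$, then $(\PP\dv-\KK)T$ is divergence-free and supported in $\operatorname{supp}\chi$. If $T$ is smooth, it belongs to $\mathcal V$.

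\emph{Step 1.} We claim that for $f\in L^2$ vanishing on $Q_R$ and $\eta>0$, there are $G\in\mathcal V$ and $\zeta\in C^\infty_{c,\sigma}(B)$ with
\begin{equation}\label{density}
\|\PP f-G+\KK(\zeta\otimes\zeta)\|_2+\|\zeta\|_{6/5}<\eta .
\end{equation}
Consider the convex cone generated by $\mathcal V$ and the fields $-\KK((\mathrm{Id}-e\otimes e)\delta_x)$, with $x\in B$ and $|e|=1$. Suppose $\varphi\in L^2_\sigma$ has nonnegative inner product with this cone. Then $\varphi\perp\mathcal V$, so $\varphi$ is curl-free and harmonic in $D_R$. Mollifying $\delta_x$, we find
\[
0\le\langle-\KK((\mathrm{Id}-e\otimes e)\delta_x),\varphi\rangle=(\mathrm{Id}-e\otimes e):\nabla\varphi(x)=-e\cdot\nabla\varphi(x)e .
\]
As $\nabla\varphi(x)$ is symmetric and trace-free, it vanishes for $x\in B$. Since $D_R$ is connected and $\varphi\in L^2$, we get $\varphi=0$ in $D_R$. Thus $\langle\PP f,\varphi\rangle=0$. By the separation theorem, $\PP f$ lies in the closure of the cone.

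So $\PP f$ is approximated by $G-\sum_jc_j\KK((\mathrm{Id}-e_j\otimes e_j)\delta_{x_j})$, a finite sum with $c_j\ge0$, and we may take the $x_j$ distinct. Let $\psi$ be a radial bump function, normalized so that $\zeta_j=e_j\times\nabla\psi$ has $\int\zeta_j\otimes\zeta_j=\mathrm{Id}-e_j\otimes e_j$. Then
\[
\zeta=\sum_jc_j^{1/2}\ell^{-3/2}\zeta_j\bigl((x-x_j)/\ell\bigr)
\]
satisfies \eqref{density} for small $\ell$, because $\|\zeta\|_{6/5}=O(\ell)$.

\emph{Step 2.} Write $\NN(u)=\PP f$ with $f=0$ on $Q_R$, and approximate $f$ in $L^2L^2$ by a step function of time. Step 1 gives step functions $G_0(t)\in\mathcal V$ and $\zeta(t)\in C^\infty_{c,\sigma}(B)$, vanishing near $a$ and $b$, for which
\[
\|\PP f-G_0+\KK(\zeta\otimes\zeta)\|_{L^2L^2}+\sup_t\|\zeta(t)\|_{6/5}
\]
is as small as we please. Note that $\|\KK(w\otimes\zeta)\|_2\le C\|w\|_6\|\zeta\|_{6/5}$. Hence Lemma~\ref{lem.stab}, with $\bar u=u$, gives $v\in Z(I)$ arbitrarily close to $u$ with $v(a)=u(a)$ and
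\[
\NN(v)=G_0-\KK T,\qquad T=\zeta\otimes\zeta+v\otimes\zeta+\zeta\otimes v .
\]
Fix these choices and let $\bar u=v+\zeta\in X(I)$. Between the jumps of $\zeta$,
\[
\NN(\bar u)=G:=G_0-\Delta\zeta+(\PP\dv-\KK)T .
\]
Here $G\in L^2L^2_\sigma$ has compact support in $D_R\times(a,b)$.

\emph{Step 3.} Let $G'\in C_c^\infty(D_R\times(a,b))$ be a mollification of $G$. Take a partition $\{s_k\}$ of $I$ of small mesh $h$, and set $\Gamma(t)=-\int_{s_k}^tG'$ on $[s_k,s_{k+1})$. Then $\Gamma(t)\in\mathcal V$, $\|\Gamma\|_{L^\infty H^2}=O(h)$, and $\Gamma$ vanishes near $a$ and $b$. The field $\tilde u=\bar u+\Gamma+w$, with $w\in Z(I)$, is an impulsive solution provided
\[
\mathcal A_{\bar u}w+\PP(w\cdot\nabla w)=F-\PP(\Gamma\cdot\nabla w+w\cdot\nabla\Gamma),
\]
where $F=G'-G+\Delta\Gamma-\PP(\bar u\cdot\nabla\Gamma+\Gamma\cdot\nabla\bar u+\Gamma\cdot\nabla\Gamma)$. Choose $G'$ close to $G$, and then $h$ small. Lemma~\ref{lem.stab} gives an arbitrarily small solution $w$ with $w(a)=0$. Finally, $\tilde u=v+w$ on $Q_R\times I$ and at $t=a,b$.
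\end{proof}

\section{Moving a jump outward}\label{sec.move}

This section is devoted to the following statement.

\begin{proposition}\label{prop.move}
There are absolute constants $\delta,\rho\in(0,1/10)$ with the following property. Let $R>0$, $v_0\in H^\infty_\sigma$ and $\xi\in C^\infty_{c,\sigma}(D_R)$. For all small $\tau>0$ there is a solution $u^\tau\in Z([0,\tau])$ in $Q_{(1+\delta)R}$ such that $u^\tau(0)=v_0$ and
\[
\|u^\tau(\tau)-v_0-\xi\|_{H^1}+[u^\tau]_{\rho R,[0,\tau]}\to0\qquad\text{as }\tau\to0 .
\]
\end{proposition}

The plan is to carry the fluid that occupies a piece of $\operatorname{supp}\xi$ out of $Q_{(1+\delta)R}$, act on it there, and carry it back.

By scaling we assume $R=1$. The number $\delta$ is fixed at the end. Set
\[
\rho=\tfrac13e^{-1/\delta},\quad\lambda=4\log(1/\tau),\quad\Lambda=e^{\delta\lambda}=\tau^{-4\delta},\quad S=\Lambda^2,\quad L=\log S .
\]
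We write $A\preceq B$ if $A\le C\Lambda^{k_0}B$ for all small $\tau$. Here $C$ may depend on $\delta,v_0,\xi$, but \emph{$k_0$ is an absolute constant}. For example, $\lambda^k\preceq1$ for each fixed $k$.

\subsection{The transporting flows}

Fix a smooth $\alpha\colon\R\to(0,\infty)$ with $\alpha(y)=e^y$ for $y\le0$ and $\alpha(y)=e^{-y}$ for $y\ge1$. Put
\[
y=\lambda(x_1-1-\delta),\qquad\vartheta=\lambda x_2,\qquad W(x)=\lambda^{-1}\alpha(y)(\cos\vartheta,-\sin\vartheta,0).
\]
In the half-space $x_1<1+\delta$, the field $W$ is the gradient of the harmonic function $\lambda^{-2}e^y\cos\vartheta$. Elsewhere it need not be curl-free or divergence-free. Everywhere,
\begin{equation}\label{Wbound}
|\nabla^kW|\le C_k\lambda^{k-1}\alpha(y),
\end{equation}
and $\alpha(y)\le e^{-\lambda/2}=\tau^2$ on $B_{1/2}$.

\begin{lemma}\label{lem.flow}
For small $\tau$ the following hold.
\begin{enumerate}
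\item[(i)] There is a smooth function $E$ on $\R^3$ with $|E|\le2L+3$, $|\nabla E|^2+|\Delta E|\le C\lambda^4$ and $W\cdot\nabla E\ge\alpha(y)-1/S$.
\item[(ii)] The time-$S$ flow of $W$ maps $\{x_1\ge1,\ \cos\vartheta\ge-1/2\}$ into $\{x_1>1+\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along the flow, $\dot y=\alpha\cos\vartheta$ and $\dot\vartheta=-\alpha\sin\vartheta$. Choose a smooth $\ell(y)$ with $1\le\ell\le2L+3$, $0\le\ell'\le1$, $|\ell''|\le C$, and $\ell'=1$ on $[-L,L]$. Then $E=\ell(y)\cos\vartheta$ satisfies
\[
W\cdot\nabla E=\alpha(\ell'\cos^2\vartheta+\ell\sin^2\vartheta)\ge\alpha\mathbf 1_{\{|y|\le L\}}\ge\alpha-1/S .
\]
This proves (i).

Along the flow, $\cos\vartheta$ is nondecreasing and $e^y\sin\vartheta$ is constant. If $\cos\vartheta\ge-1/2$ initially, then $y$ decreases only on an initial time interval, during which $|\sin\vartheta|\ge\sqrt3/2$. So the total decrease of $y$ is at most $\log(2/\sqrt3)<1$. A trajectory as in (ii) starts with $y\ge-\delta\lambda$. If it stayed in $\{y\le2\}$ until time $S$, we would have $\alpha\ge c/\Lambda$ along it. Then $E$ would increase by at least $c\Lambda-1>4L+6$, which is impossible. Hence $y>2$ at some time, and so $y>1$ at time $S$.
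\end{proof}

Replace $x_1$ by any of the six functions $\pm x_i$, and $x_2$ by one fixed other coordinate, and allow also the shift of $\vartheta$ by $\pi$. This gives twelve isometric copies $W_1,\dots,W_{12}$ of $W$. All of them are curl-free and divergence-free in $Q_{1+\delta}$.

Split $\xi$ by a fixed partition of unity subordinate to the six half-spaces $\{\pm x_i>1\}$. Split each piece in two by a smooth cutoff in $\cos\vartheta$. We obtain
\[
\xi=\sum_{j=1}^{12}\xi_j,\qquad\xi_j\in C_c^\infty,\qquad\|\xi_j\|_{H^3}\preceq1 ,
\]
where, by Lemma~\ref{lem.flow}(ii), the time-$S$ flow of $W_j$ maps $\operatorname{supp}\xi_j$ into $D_{1+\delta}$. The $\xi_j$ need not be divergence-free.

Divide $[0,\tau]$ into twelve equal blocks, and each block into three equal parts. Let $s_j(t)$ be a smooth function supported in the interior of the $j$th block. It increases from $0$ to $S$ in the first part, equals $S$ in the second, and decreases to $0$ in the third. We require $|s_j^{(k)}|\le CS\tau^{-k}$ for $k=1,2$. Put
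\[
U(x,t)=\sum_j\dot s_j(t)W_j(x).
\]
By \eqref{Wbound}, uniformly in $t$,
\begin{equation}\label{Ubound}
\|U\|_{W^{1,\infty}(\R^3)}\preceq\tau^{-1},\qquad\|U\|_{W^{2,\infty}(B_{1/2})}\preceq\tau,\qquad\|\partial_tU\|_{L^\infty(B_{1/2})}\preceq1 .
\end{equation}

\subsection{A weighted estimate}

Let
\[
\mathcal L_Um=U\cdot\nabla m+(\nabla U)^Tm=\curl m\times U+\nabla(U\cdot m).
\]
The equation $\partial_tm+\mathcal L_Um=0$ says that the one-form $m\cdot dx$ is carried by the flow of $U$. A direct Gr\"onwall estimate for it would lose a factor $e^{CS}$. The function $E$ reduces this loss to a power of $S$.

\begin{lemma}\label{lem.weight}
Let $k\in\{1,3\}$ and $\nu\in\{0,1\}$. If $\partial_tm+\mathcal L_Um-\nu\Delta m=F$ on a subinterval of $[0,\tau]$ with left endpoint $t_0$, then
\[
\|m\|_{L^\infty H^k}+\nu\|m\|_{L^2H^{k+1}}\preceq\|m(t_0)\|_{H^k}+\|F\|_{L^1H^k}.
\]
\end{lemma}

\begin{proof}
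There are $36$ parts, so it suffices to work on one of them. There we may assume $U=\dot sW$, where $\dot s$ has a constant sign $\pm$ and $\int|\dot s|\,dt\le S$. Put $e(m)=\sum_{|\gamma|\le k}\lambda^{-2|\gamma|}|\partial^\gamma m|^2$. By \eqref{Wbound} and the Leibniz rule,
\[
\partial_te(m)+\dv\bigl(Ue(m)\bigr)-\nu\Delta e(m)+2\nu e(\nabla m)\le A|\dot s|\,\alpha\,e(m)+2e(m)^{1/2}e(F)^{1/2}
\]
with an absolute constant $A$. The weight $\mu=e^{\mp AE}$ satisfies
\[
U\cdot\nabla\mu\le-A|\dot s|(\alpha-1/S)\mu,\qquad|\Delta\mu|\le C\lambda^4\mu .
\]
Multiplying by $\mu$ and integrating, we get
\[
\frac d{dt}\int\mu e(m)+2\nu\int\mu e(\nabla m)\le\Bigl(\frac{A|\dot s|}S+C\lambda^4\Bigr)\int\mu e(m)+2\Bigl(\int\mu e(m)\Bigr)^{1/2}\Bigl(\int\mu e(F)\Bigr)^{1/2}.
\]
The first coefficient on the right has time integral at most $A+C\lambda^4\tau\le A+1$. Also $\mu^{\pm1}\le e^{A(2L+3)}=C\Lambda^{4A}$. Gr\"onwall's inequality completes the proof.
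\end{proof}

\subsection{Main estimate}

\begin{proof}[Proof of Proposition~\ref{prop.move}]
\emph{Step 1: transport.} Let $\Xi_j$ be the image of the one-form $\xi_j$ under the time-$S$ flow of $W_j$. It is supported in $D_{1+\delta}$, and $\|\Xi_j\|_{H^3}\preceq1$ by Lemma~\ref{lem.weight}. Let $\eta_j(t)\ge0$ be smooth and supported in the second part of the $j$th block, with $\int\eta_j=1$ and $\eta_j\le C/\tau$. Define $m_0$ by
\[
\partial_tm_0+\mathcal L_Um_0=g:=\sum_j\eta_j(t)\Xi_j,\qquad m_0(0)=v_0 .
\]
In each block, the third part undoes the transport of the first. So the net effect of the $j$th block is to add $\xi_j$, and $m_0(\tau)=v_0+\xi$. Lemma~\ref{lem.weight}, \eqref{Ubound} and the fact that $g=0$ in $Q_{1+\delta}$ give, uniformly in $t$,
\begin{equation}\label{m0}
\|m_0\|_{H^3}\preceq1,\qquad\|\partial_tm_0\|_2\preceq\tau^{-1},\qquad\|\partial_tm_0\|_{L^2(B_{1/2})}\preceq\tau .
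\end{equation}

\emph{Step 2: cancelling the induced flow near the origin.} The projection $\PP$ is nonlocal, so $\PP m_0$ varies rapidly even near the origin. We correct this by a polynomial potential flow.

Let $F\in L^2$ vanish on $B_{1/3}$. On that ball $\PP F$ is curl-free and divergence-free, so $\PP F=\sum_{l\ge0}G_l$ with $G_l$ a homogeneous polynomial field of degree $l$ that is curl-free and divergence-free. The $G_l$ are harmonic, hence orthogonal in $L^2(B_r)$ for each $r$, and
\[
\|G_l\|_{L^2(B_r)}=(3r)^{l+3/2}\|G_l\|_{L^2(B_{1/3})},\qquad\sum_l\|G_l\|^2_{L^2(B_{1/3})}\le\|F\|_2^2 .
\]
Let $n=\lceil\delta\lambda\rceil$, fix $\tilde\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3\supset Q_{1+\delta}$, and set
\[
\Pi F=\curl\Bigl(\tilde\chi\sum_{l\le n}\frac{G_l\times x}{l+2}\Bigr).
\]
On $B_3$ this equals $\sum_{l\le n}G_l$, so it is curl-free there. Interior estimates for harmonic functions in $B_5$, and the choice of $\rho$, give
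\begin{equation}\label{Pi}
\|\Pi F\|_{H^2}\le C15^n\|F\|_2\preceq\|F\|_2,\qquad\|\PP F-\Pi F\|_{L^2(B_\rho)}\le(3\rho)^n\|F\|_2\le\tau^4\|F\|_2 .
\end{equation}

Fix $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/3}$, and put
\[
V(t)=-\Pi\bigl[(1-\chi)(m_0(t)-v_0)\bigr].
\]
Then $\|V\|_{L^\infty H^2}\preceq1$ and $V(0)=0$. Also $V(\tau)=-\Pi\xi=0$, because $\PP\xi=\xi$ vanishes on $B_{1/3}$. Since
\[
\partial_t(V+\PP m_0)=\PP(\chi\partial_tm_0)+(\PP-\Pi)\bigl((1-\chi)\partial_tm_0\bigr),
\]
the bounds \eqref{m0} and \eqref{Pi} imply
\begin{equation}\label{inner}
\sup_t\|\partial_t(V+\PP m_0)\|_{L^2(B_\rho)}\preceq\tau .
\end{equation}

\emph{Step 3: viscosity and self-interaction.} We solve
\begin{equation}\label{meq}
\partial_tm+\mathcal L_Um-\Delta m+\curl m\times(V+\PP m)=g,\qquad m(0)=v_0 .
\end{equation}
Writing $m=m_0+m_1$, this becomes $m_1(0)=0$ and
\[
\partial_tm_1+\mathcal L_Um_1-\Delta m_1=F(m_1):=\Delta m_0-\curl(m_0+m_1)\times(V+\PP m_0+\PP m_1).
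\]
Let $X=X([0,\tau])$. From $\|fh\|_{H^1}\le C\|f\|_{H^1}\|h\|_{H^2}$ we obtain $\|F(0)\|_{L^1H^1}\preceq\tau$ and
\[
\|F(w)-F(w')\|_{L^1H^1}\preceq\bigl(\tau^{1/2}+\|w\|_X+\|w'\|_X\bigr)\|w-w'\|_X .
\]
Recall that $\Lambda^{k_0}=\tau^{-4k_0\delta}$. If $\delta$ is smaller than an absolute constant, Lemma~\ref{lem.weight} and the contraction principle give a solution with $\|m_1\|_X\preceq\tau$. By \eqref{Ubound} and \eqref{bilinear},
\[
\|\mathcal L_Um_1\|_{L^2L^2}\preceq\tau^{-1}\tau^{1/2}\tau,\qquad\|F(m_1)\|_{L^2L^2}\preceq\tau^{1/2}.
\]
The equation then yields
\begin{equation}\label{m1}
\|m_1\|_X\preceq\tau,\qquad\|\partial_tm_1\|_{L^2L^2}\preceq\tau^{1/2}.
\end{equation}

\emph{Step 4: conclusion.} Choose $\widetilde W_j\in C^\infty_{c,\sigma}(\R^3)$ equal to $W_j$ on $Q_{1+\delta}$. This is done by cutting off a vector potential of the corresponding entire harmonic gradient; no bound on $\widetilde W_j$ is needed. Define
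\[
u^\tau=\sum_j\dot s_j(t)\widetilde W_j+V+\PP m\in Z([0,\tau]).
\]
In $Q_{1+\delta}$ we have $u^\tau=U+V+\PP m$, $\omega:=\curl u^\tau=\curl m$, and $g=0$. Taking the curl of \eqref{meq} gives there
\[
\partial_t\omega-\Delta\omega+\curl(\omega\times u^\tau)=0 .
\]
So $u^\tau$ is a solution in $Q_{1+\delta}$. Moreover $u^\tau(0)=v_0$ and $u^\tau(\tau)=v_0+\xi+\PP m_1(\tau)$. Combining \eqref{Ubound}, \eqref{m0}, \eqref{inner} and \eqref{m1}, we get
\[
\|u^\tau(\tau)-v_0-\xi\|_{H^1}+[u^\tau]_{\rho,[0,\tau]}\preceq\tau^{1/2}.
\]
It remains to fix $\delta$ so small that also $4k_0\delta<1/2$ for the exponent $k_0$ in this last estimate.
\end{proof}

\section{Removal of the force}\label{sec.remove}

We call a divergence-free field $u$ on $\R^3\times I$ an \emph{admissible solution} if the following hold.
\begin{itemize}
\item $[u]_{r,I}<\infty$ for every $r$.
\item $\curl(\partial_tu-\Delta u+u\cdot\nabla u)=0$ on $\R^3\times I$.
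\item There is a compact set $\Sigma\subset I$ of Hausdorff dimension zero such that $u$ is a strong solution on every compact interval in $I\setminus\Sigma$.
\end{itemize}
Such a field lies in $C(I;H^1_{\loc})$ and solves \eqref{NS} with a pressure $p\in L^2(I;H^1_{\loc})$. Multiplying by $u\phi$ shows that it satisfies the local energy equality. Off $\Sigma$ we have $\nabla p=\nabla R_iR_j(u_iu_j)$.

\begin{lemma}\label{lem.replace}
Let $v$ be an impulsive solution on $I$ with jumps in $D_R$ at the times $t_k$. For every $\e>0$ and every small $\eta>0$, there is a solution $u\in Z(I)$ in $Q_{(1+\delta)R}$ such that $u=v$ outside $\bigcup_k[t_k,t_k+\eta]$ and $[u-v]_{\rho R,I}<\e$.
\end{lemma}

\begin{proof}
Consider one jump. Since $v(t_k-)\in H^\infty_\sigma$, Proposition~\ref{prop.move} gives a solution $u$ in $Q_{(1+\delta)R}$ on $[t_k,t_k+\tau]$ that starts from $v(t_k-)$. As $\tau\to0$, the quantities
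\[
\|u(t_k+\tau)-v(t_k+\tau)\|_{H^1},\qquad[u]_{\rho R,[t_k,t_k+\tau]},\qquad[v]_{\rho R,[t_k,t_k+\tau]}
\]
tend to zero. For small $\tau$ we continue $u$ by Lemma~\ref{lem.exact}, applied to $v$ on $[t_k,t_k+\eta]$ with $s=t_k+\tau$ and the cube $Q_{(1+\delta)R}$.
\end{proof}

\begin{lemma}\label{lem.step}
Let $u$ be a solution in $Q_R$ on $I$ with $\NN(u)=0$ near both endpoints, and let $0<\e<1$. There is a solution $\tilde u\in Z(I)$ in $Q_{(1+\delta)R}$ such that $\tilde u=u$ near both endpoints and $[\tilde u-u]_{\rho R,I}<\e$. Moreover, $\NN(\tilde u)$ is supported in the interiors of finitely many disjoint compact intervals $I_k\subset I$ with $\sum_k|I_k|^\e<\e$.
\end{lemma}

\begin{proof}
Let $I=[a,b]$. Choose $b'<b''<b$ such that $u$ is a strong solution on $[b',b]$ and $(b''-b')^\e<\e/2$. Let $\kappa$ be given by Lemma~\ref{lem.exact} for $u$ on $[b',b'']$, the cube $Q_{(1+\delta)R}$, and a tolerance much smaller than $\e$.

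Lemma~\ref{lem.jumps} on $[a,b']$ gives an impulsive solution $v$ with $\|v(b')-u(b')\|_{H^1}\le\kappa$ and $[v-u]_{R,[a,b']}<\e/4$. By uniqueness of strong solutions, $v=u$ near $a$. Let $l$ be the number of jumps of $v$. Apply Lemma~\ref{lem.replace} to $v$, with tolerance $\e/4$ and with $\eta$ so small that $l\eta^\e<\e/2$. Continue by Lemma~\ref{lem.exact} on $[b',b'']$, and by $u$ on $[b'',b]$. The force is supported in $[b',b'']$ and the $l$ intervals $[t_k,t_k+\eta]$. We take for the $I_k$ slight enlargements of these intervals.
\end{proof}

\begin{proposition}\label{prop.remove}
Let $u$ be a solution in $Q_R$ on $I$ with $\NN(u)=0$ near both endpoints, and let $\e>0$. There is an admissible solution $\tilde u$ on $I$ such that $\tilde u=u$ near both endpoints and $[\tilde u-u]_{\rho R,I}<\e$.
\end{proposition}

\begin{proof}
Let $r_n=(1+\delta)^nR$, $u^0=u$ and $\Sigma_0=I$. Suppose $u^n$ is a solution in $Q_{r_n}$ and $\NN(u^n)$ is supported in the interior of $\Sigma_n$, a finite disjoint union of compact intervals. Apply Lemma~\ref{lem.step} on each component of $\Sigma_n$, with a sufficiently small parameter. We obtain a solution $u^{n+1}$ in $Q_{r_{n+1}}$ and a set $\Sigma_{n+1}\subset\Sigma_n$ with the same properties, such that
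\[
u^{n+1}=u^n\ \text{off }\Sigma_n,\qquad[u^{n+1}-u^n]_{\rho r_n,I}<2^{-n-1}\e,\qquad\sum_J|J|^{1/(n+1)}<\frac1{n+1},
\]
where $J$ runs over the components of $\Sigma_{n+1}$. We may take $\Sigma_1$ in the interior of $I$, so that all $u^n$ equal $u$ on a fixed neighborhood of the endpoints.

Since $\rho r_n\to\infty$, the sequence converges in each seminorm $[\,\cdot\,]_{r,I}$, and hence in $C(I;H^1_{\loc})$. The limit $\tilde u$ satisfies the vorticity equation on every cube. The set $\Sigma=\bigcap_n\Sigma_n$ is compact and has Hausdorff dimension zero. A compact interval that misses $\Sigma$ misses some $\Sigma_n$. On it $\tilde u=u^n$, which is a strong solution there.
\end{proof}

\begin{corollary}\label{cor.glue}
Let $I=[a,b]$.
\begin{enumerate}
\item[(a)] Let $v$ be an impulsive solution on $I$ with jumps in $D_R$, and let $\e>0$. There is an admissible solution $u$ with $u=v$ near both endpoints and $[u-v]_{\rho R,I}<\e$.
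\item[(b)] Let $v^-$ and $v^+$ be strong solutions on $I$. There is an admissible solution equal to $v^-$ near $a$ and to $v^+$ near $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma~\ref{lem.replace} followed by Proposition~\ref{prop.remove}.

For (b), fix $a<c<c'<d<b$. Choose $\xi\in C^\infty_{c,\sigma}(\R^3)$ close to $v^+(c)-v^-(c)$ in $H^1$. By Lemma~\ref{lem.stab}, the strong solution starting from $v^-(c)+\xi$ at time $c$ exists on $[c,d]$, and at time $d$ it is as close to $v^+(d)$ as we wish. By Lemma~\ref{lem.exact} it can be continued to $[d,b]$ as a solution in $Q_1$ that equals $v^+$ near $b$. Proposition~\ref{prop.remove} on $[c',b]$ removes the force. On $[a,c']$ we are left with the single jump $\xi$ at time $c$. It vanishes near some closed cube, so part (a), after a translation in space, removes it.
\end{proof}

\section{Construction of global solutions}\label{sec.global}

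We begin by decomposing the data.

\begin{lemma}\label{lem.data}
Every divergence-free $u_0\in L^2_{\loc}$ can be written as $u_0=z_0+\sum_{j\ge1}\xi_j$ with $z_0\in L^2_\sigma$ and $\xi_j\in C^\infty_{c,\sigma}(D_j)$. If $u_0\in H^1_{\loc}$, we may take $z_0\in H^1_\sigma$.
\end{lemma}

\begin{proof}
A cutoff with a Bogovskii correction gives compactly supported $g_j\in L^2_\sigma$ with $g_j=u_0$ on $Q_{j+1}$. Let $\xi_j\in C^\infty_{c,\sigma}(D_j)$ be a mollification of $g_{j+1}-g_j$ with error at most $2^{-j}$ in $L^2$. Put $z_0=g_1+\sum_j(g_{j+1}-g_j-\xi_j)$. The same argument works in $H^1$.
\end{proof}

Fix $T>0$, and let $\beta_j=\xi_1+\dots+\xi_j$. Choose $T_j>0$ with
\begin{equation}\label{Tj}
T_1<T,\qquad T_{j+1}\le T_j/4,\qquad T_j(1+\|\beta_j\|_{H^3})^4\le2^{-j}.
\end{equation}
Given times $t_j\in(T_j/2,T_j)$, let $\beta(t)=\beta_j$ for $t_{j+1}<t<t_j$, and $\beta(t)=0$ for $t>t_1$. On any fixed ball, $\beta(t)=u_0-z_0$ for small $t$. The next lemma gives a flow from which $\xi_j$ is removed at time $t_j$. The times must be chosen to be regular times of the flow.

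\begin{lemma}\label{lem.ideal}
There are times $t_j\in(T_j/2,T_j)$ and a field $v=z+\beta$ on $\R^3\times(0,T_1)$ with the following properties.
\begin{enumerate}
\item[(a)] $z\in L^\infty L^2_\sigma\cap L^2H^1$ is weakly continuous in $L^2$, and $z(t)\to z_0$ in $L^2$ as $t\to0^+$.
\item[(b)] $q=R_iR_j(v_iv_j)\in L^{3/2}(\R^3\times(0,T_1))$, and $(v,q)$ is a suitable weak solution between the times $t_j$.
\item[(c)] On a neighborhood of $t_j$, the field $v$ is an impulsive solution with the single jump $-\xi_j$.
\item[(d)] If $z_0\in H^1$, then $z\in Z([0,T'])$ for some $T'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $N$ we build an approximation $v^N$ with $v^N(0)=z_0+\beta_N$. It jumps by $-\xi_j$ at times $t_j^N\in(T_j/2,T_j)$, for $j=N,\dots,1$, and is a suitable Leray--Hopf solution between the jumps. Let $\beta^N$ be the step function that starts from $\beta_N$ and has the same jumps. Then $z^N=v^N-\beta^N$ has no jumps.

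On each piece, combine the energy inequality for $v^N$ with the equation tested against the constant value of $\beta^N$. Summing over the pieces gives
\begin{align*}
\|z^N(t)\|_2^2+2\int_0^t\|\nabla z^N\|_2^2
&\le\|z_0\|_2^2+2\int_0^t\langle\Delta\beta^N-\beta^N\cdot\nabla\beta^N-z^N\cdot\nabla\beta^N,z^N\rangle\\
&\le\|z_0\|_2^2+C\int_0^t(1+\|\beta^N\|_{H^3})^2(1+\|z^N\|_2^2).
\end{align*}
Whatever the times $t_j^N\le T_j$ are,
\begin{equation}\label{modulus}
\int_0^t(1+\|\beta^N\|_{H^3})^4\le h(t):=t+\sum_j\min\{t,T_j\}(1+\|\beta_j\|_{H^3})^4 .
\end{equation}
By \eqref{Tj}, $h$ is finite and $h(0+)=0$. Hence $z^N$ is bounded in $L^\infty L^2\cap L^2H^1$, and
\begin{equation}\label{attain}
\|z^N(t)\|_2^2\le\|z_0\|_2^2+Ch(t),
\end{equation}
uniformly in $N$.

We now choose $t_j^N$, for $j=N,\dots,1$ in turn. Continue the flow from the previous jump (or from time $0$) up to $T_j$ without further jumps. The bounds above apply to this continuation. So there is $s\in(T_j/2,3T_j/4)$, from which the energy inequality holds, with $\|v^N(s)\|_{H^1}\le M_j$ and $M_j$ independent of $N$. By local well-posedness and weak-strong uniqueness, there is $\theta_j\in(0,T_j/8)$, independent of $N$, with two properties. First, $v^N$ is strong on $[s,s+\theta_j]$. Second, the solution starting from $v^N(s+\theta_j)-\xi_j$ is strong for a further time $\theta_j$. In both cases the $Z$ norms are bounded independently of $N$. We put $t_j^N=s+\theta_j$.

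Pass to a subsequence along which $t_j^N\to t_j$ for all $j$. Then $t_j\in(T_j/2,T_j)$, and $\beta^N\to\beta$ in $L^4H^3$ by \eqref{Tj}. The derivative $\partial_tz^N=\Delta v^N-\PP\dv(v^N\otimes v^N)$ is bounded in $L^{4/3}H^{-1}$. By the Aubin--Lions lemma we may assume that $z^N\to z$ weakly in $L^2H^1$, weakly in $L^2$ uniformly in time, and strongly in $L^3(B_r\times(0,T_1))$ for each $r$. Since $v^N$ is bounded in $L^3(\R^3\times(0,T_1))$, the pressures converge weakly in $L^{3/2}$ to $q$. The equation and the local energy inequality pass to the limit, which gives (b). Weak continuity and \eqref{attain} give (a). The uniform bound for $z^N$ in $Z([t_j^N-\theta_j,t_j^N+\theta_j])$ gives (c).

If $z_0\in H^1$, then as long as $z^N$ is strong,
\[
\frac d{dt}\|z^N\|_{H^1}^2+\|\nabla z^N\|_{H^1}^2\le C\|z^N\|_{H^1}^6+C(1+\|\beta^N\|_{H^3})^4(1+\|z^N\|_{H^1}^2).
\]
By \eqref{modulus} and the equation, $z^N$ is bounded in $Z([0,T'])$ for some $T'>0$ independent of $N$. This proves (d).
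\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $v$ and $q$ be as in Lemma~\ref{lem.ideal}, and let $v^+$ be a global strong solution, for instance zero. Choose compact intervals $J_j\subset(T_j/2,T_j)$, with $t_j$ in the interior of $J_j$, on which $v$ is an impulsive solution. Choose also an interval $J_0\subset(0,T_1)$, to the right of $J_1$, on which $v$ is strong.

On $J_j$, $j\ge1$, let $u$ be the admissible solution from Corollary~\ref{cor.glue}(a), with $R=j$ and a tolerance $\e_j$ chosen below. On $J_0$, let $u$ be the admissible solution from Corollary~\ref{cor.glue}(b) that joins $v$ to $v^+$. To the right of $J_0$ put $u=v^+$, and at all other times put $u=v$. On each $J_j$, $j\ge0$, let $p$ be the pressure of the admissible solution, normalized to have the same mean over $B_1$ as $q$. Elsewhere let $p=R_iR_j(u_iu_j)$.

For $j\ge1$, the jump $\xi_j$ vanishes on $B_{\rho j}$. So on $B_{\rho j}\times J_j$,
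\[
\nabla(p-q)=(\Delta-\partial_t)(u-v)-u\cdot\nabla u+v\cdot\nabla v .
\]
Since $v\in X(J_j)$ is fixed, we can choose $\e_j$ so small that
\begin{equation}\label{final}
[u-v]_{\rho j,J_j}+\sup_{J_j}\|u-v\|_{H^1(B_{\rho j})}+\|\nabla(p-q)\|_{L^2(B_{\rho j}\times J_j)}\le2^{-j}.
\end{equation}

Fix $r\ge1$. All but finitely many $j$ have $\rho j\ge r$. On each of the remaining intervals, $u$ is an admissible solution. Hence Lemma~\ref{lem.ideal}, \eqref{final} and the Poincar\'e inequality give, for every $T''<\infty$,
\begin{equation}\label{locbounds}
u\in L^\infty(0,T'';L^2(B_r))\cap L^2(0,T'';H^1(B_r)),\qquad p\in L^{3/2}(B_r\times(0,T'')).
\end{equation}
For small $t$ we have $v(t)=z(t)+u_0-z_0$ on $B_r$. So Lemma~\ref{lem.ideal}(a) and \eqref{final} give $u(t)\to u_0$ in $L^2(B_r)$. This proves items 1 and 3 of Definition~\ref{def}.

The pieces of $u$ agree near the endpoints of the $J_j$. Thus the equation, the local energy inequality and weak continuity hold near every $t>0$. Items 2, 4 and 5 follow, using a partition of unity in time and item 3.

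Let $\Sigma$ be the union of $\{0\}$ and the exceptional sets of the admissible solutions on the $J_j$. It is compact and has Hausdorff dimension zero. Off $\Sigma$, the energy and pressure assertions of the theorem hold by construction.

It remains to check item 6. For almost every $t$ we have $u(t)\in L^2\cap L^3(\R^3)$ and $p=R_iR_j(u_iu_j)+c(t)$. At these times the expansion holds, with an absolutely convergent last integral, if we set
\[
p_Q(t)=c(t)+\int_{\R^3\setminus Q^{**}}K_{ij}(x_Q-y)\,u_iu_j(y,t)\,dy .
\]
The last integral in item 6 is harmonic in $x\in Q$ and vanishes at $x_Q$. Its mean over the ball $B$ inscribed in $Q$ is therefore zero. Averaging the expansion over $B$ and using the Calder\'on--Zygmund inequality, we get
\[
|p_Q(t)|^{3/2}\le C_Q\int_B|p(t)|^{3/2}+C_Q\int_{Q^{**}}|u(t)|^3 .
\]
By \eqref{locbounds}, the right side is integrable over $(0,T'')$.
\end{proof}

\begin{remark}
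Theorem~\ref{thm.main} can be applied to the value $u(t_0)$ of any local energy solution at a positive time within its lifespan. The concatenation satisfies the local energy inequality across $t_0$, by weak lower semicontinuity from the left and item 3 from the right. So the short time solutions of \cite{LR} can be kept up to any time $t_0$ within their lifespan, and then continued for all time in the class of Definition~\ref{def}.
\end{remark}

\section{Regularity}\label{sec.reg}

\begin{proof}[Proof of Theorem~\ref{thm.reg}]
Property (i) holds by construction, because $J_0\subset(0,T)$.

Let $u_0\in H^1_{\loc}$. Take $z_0\in H^1_\sigma$, and let $T'$ be as in Lemma~\ref{lem.ideal}(d). Choose $j_0$ with $T_{j_0}<T'$. We repeat the construction using only the intervals $J_j$ with $j\ge j_0$, and place $J_0$ just to the right of $J_{j_0}$. Then $v$ is strong between the jumps, up to the end of $J_0$. So $[u]_{r,I}<\infty$ for every $r$ and every compact $I\subset(0,\infty)$.

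Near $t=0$ we have $v=z+(u_0-z_0)$ on $B_r$, with $z\in Z([0,T'])$ and $u_0-z_0$ smooth. Summing \eqref{final} over large $j$ shows that $[u]_{r,I}<\infty$ also when $I$ contains $0$. Thus $u\in C([0,\infty);H^1_{\loc})$, and $\partial_tu$, $\nabla^2u$ and $u\cdot\nabla u$ belong to $L^2_{\loc}(\R^3\times[0,\infty))$. By the equation, so does $\nabla p$.

In particular $u$ is locally in $L^\infty_tL^6_x$. By Serrin's theorem \cite{Se}, $u$ and all its spatial derivatives are locally bounded for $t>0$. This proves (ii).

Serrin's proof alternates local estimates for the heat equation $\partial_t\omega-\Delta\omega=\curl(u\times\omega)$ with local estimates for the system $\curl u=\omega$, $\dv u=0$ at fixed times. If $u_0$ is smooth, then so is the initial vorticity, and these estimates hold up to $t=0$. Hence $u$ is locally in $L^\infty_tH^k_x$ on $\R^3\times[0,\infty)$ for every $k$. Interpolation with the continuity of $u$ in $L^2_{\loc}$ gives (iii).
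\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AS} A.~Agrachev and A.~Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. 7 (2005).
\bibitem{AEWZ} J.~Apraiz, L.~Escauriaza, G.~Wang and C.~Zhang, Observability inequalities and measurable sets, J. Eur. Math. Soc. 16 (2014).
\bibitem{BK} Z.~Bradshaw and I.~Kukavica, Existence of suitable weak solutions to the Navier--Stokes equations for intermittent data, J. Math. Fluid Mech. 22 (2020).
\bibitem{BKT} Z.~Bradshaw, I.~Kukavica and T.-P.~Tsai, Existence of global weak solutions to the Navier--Stokes equations in weighted spaces, arXiv:1910.06929.
\bibitem{BT} Z.~Bradshaw and T.-P.~Tsai, Global existence, regularity, and uniqueness of infinite energy solutions to the Navier--Stokes equations, arXiv:1907.00256.
\bibitem{BCV} T.~Buckmaster, M.~Colombo and V.~Vicol, Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1, J. Eur. Math. Soc. 24 (2022).
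\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982).
\bibitem{Ch} M.~Chernobai, Existence of global weak solutions to NSE in weighted spaces, arXiv:2310.17702.
\bibitem{CH} A.~Cheskidov and H.~Hou, Global existence of smooth solutions to the Navier--Stokes equations for initial data with infinite energy, arXiv:2610.18797.
\bibitem{Co} J.-M.~Coron, On the controllability of the 2-D incompressible Navier--Stokes equations with the Navier slip boundary conditions, ESAIM Control Optim. Calc. Var. 1 (1996).
\bibitem{EGP} A.~Enciso, M.~\'A.~Garc\'ia-Ferrero and D.~Peralta-Salas, Approximation theorems for parabolic equations and movement of local hot spots, Duke Math. J. 168 (2019).
\bibitem{FL} P.~G.~Fern\'andez-Dalgo and P.~G.~Lemari\'e-Rieusset, Weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces, arXiv:1906.11038.
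\bibitem{FT} C.~Foias and R.~Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, J. Funct. Anal. 87 (1989).
\bibitem{FI} A.~V.~Fursikov and O.~Yu.~Imanuvilov, Exact controllability of the Navier--Stokes and Boussinesq equations, Russian Math. Surveys 54 (1999).
\bibitem{GH} O.~Glass and T.~Horsin, Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches, J. Math. Pures Appl. 93 (2010).
\bibitem{HS} M.~Hieber and O.~Sawada, The Navier--Stokes equations in $\R^n$ with linearly growing initial data, Arch. Ration. Mech. Anal. 175 (2005).
\bibitem{Hi} M.~Higaki, An $L^2$-quantitative global approximation for the Stokes initial-boundary value problem, arXiv:2511.16079.
\bibitem{KS} N.~Kikuchi and G.~Seregin, Weak solutions to the Cauchy problem for the Navier--Stokes equations satisfying the local energy inequality, Amer. Math. Soc. Transl. Ser. 2, 220 (2007).
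\bibitem{KT} H.~Kwon and T.-P.~Tsai, Global Navier--Stokes flows for non-decaying initial data with slowly decaying oscillation, Comm. Math. Phys. 375 (2020).
\bibitem{LeR} G.~Lebeau and L.~Robbiano, Contr\^ole exact de l'\'equation de la chaleur, Comm. Partial Differential Equations 20 (1995).
\bibitem{LR} P.~G.~Lemari\'e-Rieusset, Recent Developments in the Navier--Stokes Problem, Chapman \& Hall/CRC, 2002.
\bibitem{Leray} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934).
\bibitem{Se} J.~Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, Arch. Rational Mech. Anal. 9 (1962).
\bibitem{Sh} A.~Shirikyan, Exact controllability in projections for three-dimensional Navier--Stokes equations, arXiv:math/0512600.
\bibitem{Tsai} T.-P.~Tsai, Lectures on Navier--Stokes Equations, American Mathematical Society, 2018.
\bibitem{Ty} A.~Tychonoff, Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur, Mat. Sb. 42 (1935).
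\end{thebibliography}
\end{document}
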